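\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Mixed problem for effectively hyperbolic operators]{Mixed problem for effectively hyperbolic operators: a characterization of strong hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

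\begin{abstract}
We study the Dirichlet and Neumann problems for a weakly hyperbolic second order operator in a cylinder with time-like lateral boundary. Without boundary, well posedness for all lower order terms is equivalent to effective hyperbolicity. This was conjectured by Ivrii and is now a theorem. We show that the equivalence fails for the mixed problem, and we find the correct statement. The mixed problem is $C^\infty$ well posed for all lower order terms if and only if both the principal symbol and the symbol which it induces on the boundary are effectively hyperbolic. Nothing is assumed about the structure of the double characteristic set, its position relative to the boundary, or the glancing rays. Sufficiency follows from an energy estimate whose weight is a function of one self-adjoint operator. Necessity follows from a one-sided Levi condition at the boundary.
\end{abstract}

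\subjclass[2020]{Primary 35L20, Secondary 35L80}
\keywords{Mixed Problem, Effectively Hyperbolic Operators, Strong Hyperbolicity, Energy Estimates}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notations and main result}

Let $\Omega$ be a compact $C^\infty$ manifold of dimension $n$ with boundary, for instance the closure of a bounded smooth domain. Let $I$ be an open interval of the variable $t$, and put $X=I\times\Omega$, $\Gamma=I\times\pa\Omega$. Let
$$P=\sum_{|\alpha|\le2}c_\alpha(z)D_z^\alpha,\qquad D=-i\pa,$$
have $C^\infty$ coefficients in a neighbourhood of $X$ and real principal symbol $p(z,\zeta)$. Let $\nu$ be a conormal to $\Gamma$. Throughout the paper we suppose that $P$ is hyperbolic and that $\Gamma$ is time-like:

\medskip
$(H_0)$ For $z$ in a neighbourhood of $X$ we have $p(z,dt)<0$, and for real $\zeta$ the roots of $s\mapsto p(z,\zeta+s\,dt)$ are real.

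$(H_1)$ For $z\in\Gamma$ we have $p(z,\nu)>0$.
\medskip

The boundary operator is $Bu=u|_\Gamma$ or $Bu=(\pa_\nu u+\sigma u)|_\Gamma$. Here $\pa_\nu=p_\zeta(z,\nu)\cdot\pa_z$ is the conormal derivative and $\sigma\in C^\infty(\Gamma)$. The support of a function in $C_0^\infty(X)$ may meet $\Gamma$.

\begin{defn}
The mixed problem for $(P,B)$ is \emph{well posed} if the following hold.

(i) For every $f\in C_0^\infty(X)$ there is $u\in C^\infty(X)$, vanishing for $t$ near $\inf I$, such that $Pu=f$ and $Bu=0$.

(ii) If $u\in C^\infty(X)$ vanishes for $t$ near $\inf I$, $Bu=0$, and $Pu=0$ for $t<s$, then $u=0$ for $t<s$.

The problem is \emph{strongly hyperbolic} if it is well posed for $(P+Q,B)$ for every differential operator $Q$ of order at most one with $C^\infty$ coefficients.
\end{defn}

A point $\rho=(z,\zeta)$, $\zeta\ne0$, is \emph{critical} if $p(\rho)=0$ and $dp(\rho)=0$. Let $p_\rho$ be the quadratic part of the Taylor expansion of $p$ at such a point. The linear vector field $\frac12H_{p_\rho}$ is the Hamilton map. The subprincipal symbol $P_{\rm sub}=p_1+\frac i2\sum\pa_{z_j}\pa_{\zeta_j}p$, where $p_1$ is the first order part of the symbol, is invariantly defined at $\rho$.

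\begin{defn}
The symbol $p$ is \emph{effectively hyperbolic} at $\rho$ if its Hamilton map has a non-zero real eigenvalue. It is effectively hyperbolic if this holds at all its critical points.
\end{defn}

Ivrii and Petkov \cite{IP} proved that the Cauchy problem can be well posed for all lower order terms only if the principal symbol is effectively hyperbolic. Ivrii conjectured the converse. For double characteristics it was proved by Iwasaki \cite{Iw} and Nishitani \cite{N1}, after the works of Oleinik \cite{O}, H\"ormander \cite{H1}, Ivrii \cite{I} and Melrose \cite{M}. Triple characteristics can occur only on the space-like part of the boundary. They were treated under additional hypotheses by Ivrii \cite{I}, by Bernardi, Bove and Petkov \cite{BBP} and by Nishitani and Petkov \cite{NP}, and in general by Nishitani \cite{N3}. Strong hyperbolicity is therefore understood for the Cauchy problem for scalar operators.

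Much less is known when there is a time-like boundary. For strictly hyperbolic operators the theory is classical (see \cite{Ik}, \cite{Mi} and Section 24.1 in \cite{H3}). For weakly hyperbolic operators there are sufficient conditions for particular types of degeneracy, for instance in \cite{Ki}, \cite{Ta}, \cite{Ku}, \cite{DF}. We know of no characterization of strong hyperbolicity in this setting, and our purpose is to give one.

Effective hyperbolicity of $p$ is not the answer. For
\begin{equation}\label{ex}
P=(\pa_t+x\pa_y)^2-\pa_x^2,\qquad p=\xi^2-(\tau+x\eta)^2,\qquad x\ge0,
\end{equation}
the symbol is effectively hyperbolic. However, a ray with $\eta=1$, $\tau=-\delta$ can bounce between the boundary and the critical set, which it meets at $x=\delta$. Each visit to the critical set may cost a fixed number of derivatives, and the number of visits in unit time is unbounded as $\delta\to0$.

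The obstruction is measured by the \emph{boundary symbol}
$$p_\Gamma(z,\zeta|_{T\Gamma})=\min_{s\in\R}p(z,\zeta+s\nu),\qquad z\in\Gamma .$$
It is a hyperbolic quadratic form on $T^*\Gamma$, and its zero set is the glancing set. Its critical points correspond bijectively to the critical points of $p$ over $\Gamma$ (see Section 2), and we identify them. In \eqref{ex} we have $p_\Gamma=-\tau^2$. Our main result is the following.

\begin{thm}\label{main}
Assume $(H_0)$ and $(H_1)$. The mixed problem for $(P,B)$ is strongly hyperbolic if and only if $p$ is effectively hyperbolic over $X$ and $p_\Gamma$ is effectively hyperbolic over $\Gamma$.

In this case the loss of derivatives is finite. For every $Q$ and every compact interval $J\subset I$ there is $\ell$ such that the solution of $(P+Q)u=f$, $Bu=0$, satisfies
$$\|u\|_{H^k(J\times\Omega)}\le C_k\|f\|_{H^{k+\ell}(X)},\qquad k\ge0,\quad \supp f\subset J\times\Omega .$$
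\end{thm}

Thus Ivrii's condition has to be imposed twice, on $X$ and on $\Gamma$. Neither condition implies the other (see the Appendix). In particular, the Dirichlet and Neumann problems are strongly hyperbolic for the same operators.

Since $P_{\rm sub}(\rho)$ can be prescribed at will by adding $Q$, the necessity in Theorem \ref{main} follows from the next result.

\begin{thm}\label{levi}
Assume $(H_0)$ and $(H_1)$. Let the mixed problem for $(P,B)$ be well posed, and let $\rho$ be a critical point of $p$ over $X$.

{\rm(a)} If $\rho$ lies over $\Gamma$ and $p_\Gamma$ is not effectively hyperbolic at $\rho$, then
$$\varsigma\,\im P_{\rm sub}(\rho)\ge0,$$
where the sign $\varsigma=\pm1$ depends only on $p$, $\Gamma$ and $\rho$.

{\rm(b)} Suppose that $p$ is not effectively hyperbolic at $\rho$. If $\rho$ lies over the interior of $X$, or if $p_\Gamma$ is effectively hyperbolic at $\rho$, then $\im P_{\rm sub}(\rho)=0$.
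\end{thm}

For interior points, (b) is the condition of Ivrii and Petkov. The inequality in (a) cannot be replaced by an equality, as we show in the Appendix. We do not treat operators of higher order, nor operators which are hyperbolic only on one side of $\Gamma$, and we do not look for the best value of $\ell$.

\subsection{Comments on the proof of the main result}

For the Cauchy problem, effective hyperbolicity means that there is a microlocal \emph{time function} $\psi$ vanishing on the critical set (see \cite{H1}, \cite{N1}). The energy is then weighted by a large negative power of $\psi+(\psi^2+\la\zeta\ra^{-1})^{1/2}$. We take this weight from the work of Nishitani \cite{N1}, \cite{N2}. It is the counterpart of the weight $t/3+\la\xi\ra^{-2/3}$ in \cite{BBP}.

To respect the boundary condition, $\psi$ must not depend on the normal frequency. In Section 2 we show that the two conditions of Theorem \ref{main} provide such a function. The price is that $\psi$ may have to depend on the time frequency. In Section 3 we construct a single $\psi$ for all tangential directions.

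The weight is a symbol of type $(1/2,1/2)$, for which the usual calculus gives no gain. We avoid quantizing it. Instead we quantize $\la\eta\ra^{1/2}\psi$, where $\eta$ is the tangential frequency, to a self-adjoint operator $T$, and we define the weight as a function of $T$. Functions of $T$ commute with each other and have asymptotic commutator expansions with classical operators (Section 4). The energy estimate in Section 5 then needs only the scalar sharp G\aa rding inequality. Section 6 passes from the estimate to well posedness. The argument also covers interior points, so we do not use the known results on the Cauchy problem.

For Theorem \ref{levi} we use the scaling of \cite{IP}, \cite{H1}. Their asymptotic solutions would have to follow arbitrarily many reflections, so we argue differently in Section 7. Well posedness gives a polynomial bound for a suitable solution. From it we obtain, at a well chosen scale, a non-zero semiclassical measure of polynomial growth. This measure satisfies a transport equation with the coefficient $\im P_{\rm sub}(\rho)$, and two Lyapunov functions show that it must vanish.

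\section{Hyperbolic operators with double characteristics on the boundary}

\subsection{Normal form}

Fix a point of $\Gamma$. Since $p(dt)<0<p(\nu)$, the equation $p(z,d\varphi)=0$ has two local solutions $\varphi_\pm$ equal to $t$ on $\Gamma$. Put $y_0=(\varphi_++\varphi_-)/2$ and $x=(\varphi_+-\varphi_-)/2$, with the labels chosen so that $X=\{x\ge0\}$ locally. Then $dx$ and $dy_0$ are $p$-orthogonal and $p(dy_0)=-p(dx)$.

Complete these functions by coordinates $y'=(y_1,\dots,y_{n-1})$ which are constant along the vector field $p_\zeta(z,dx)$. Write $z=(x,y)$, $y=(y_0,y')$, and translate the given point to $z=0$, $t=0$. After division by $p(dx)$ we get
\begin{equation}\label{nf}
p=\xi^2-r,\qquad r=\omega^2-a(z,\eta'),\qquad \omega=\eta_0+\sum_{j\ge1}l_j(z)\eta_j .
\end{equation}
Here $a$ is a quadratic form in $\eta'$. By $(H_0)$ it is non-negative on both sides of $x=0$. We have $p_\Gamma=-r|_{x=0}$, and the critical points of both $p$ and $p_\Gamma$ over $\Gamma$ are given by $\omega=a=0$, with $\xi=0$. At the origin
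\begin{equation}\label{dt}
dt=dy_0+\kappa_0\,dx,\qquad |\kappa_0|<1 .
\end{equation}
Multiplying $u$ by a non-vanishing function, we reduce the boundary condition to $u=0$ or $D_xu=0$ on $x=0$. These operations multiply $P_{\rm sub}$ at critical points by a positive factor.

At an interior point we take coordinates $y\in\R^{n+1}$ with $y_0=t$ and divide by $-p(dt)$. Then $p=-r$ with $r$ as in \eqref{nf}. All arguments below apply to this case after deleting the terms which involve $x$, $\xi$ or $D_x$.

We use the convention $\{f,g\}=H_fg$, so that $\{\xi,x\}=1$. At a critical point $\rho$ over $\Gamma$ we can write
\begin{equation}\label{hess}
p_\rho=\xi^2-r_\rho,\qquad r_\rho=\phi_0^2-\sum_{j=1}^k\phi_j^2,\qquad \phi_j=\phi_j^0(y,\eta)+c_jx,
\end{equation}
with real linear forms $\phi_j$ and $\phi_0=d\omega$. The quadratic part of $p_\Gamma$ is obtained by replacing $\phi_j$ by $\phi_j^0$ and dropping $\xi^2$. Note that $\{\phi_i,\phi_j\}=\{\phi_i^0,\phi_j^0\}$.

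\subsection{The Hamilton maps}

Let $\mathcal C=\{e\in\R^{k+1}:e_0\ge|e'|\}$. We call $\sum e_j\phi_j$ a \emph{causal combination} if $0\ne e\in\pm\mathcal C$. The following lemma is a form of well known facts (cf. Section 1.4 in \cite{H1}).

\begin{lem}\label{lor}
Let $\phi_0,\dots,\phi_k$ be real linear forms on a symplectic space and let $q=-\phi_0^2+\sum_1^k\phi_j^2$. Define the matrix $\cL$ by $\cL_{i0}=-\{\phi_0,\phi_i\}$ and $\cL_{ij}=\{\phi_j,\phi_i\}$, $j\ge1$. Then $e^{s\cL}\mathcal C=\mathcal C$ for all $s$. The form $q$ fails to be effectively hyperbolic if and only if some causal combination has zero bracket with every $\phi_i$. In that case all eigenvalues of $\cL$ are purely imaginary.
\end{lem}

\begin{proof}
The group $e^{s\cL}$ preserves the Lorentz form $e_0^2-|e'|^2$. The Hamilton map and $\cL$ are the two products of the same pair of linear maps, so they have the same non-zero eigenvalues. A causal combination as in the statement exists exactly when $\ker\cL\cap\mathcal C\neq\{0\}$.

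By Brouwer's theorem the group fixes a ray of $\mathcal C$. If $\ker\cL\cap\mathcal C=\{0\}$, this ray gives a non-zero real eigenvalue. Conversely, let $0\ne e\in\ker\cL\cap\mathcal C$. An eigenvector whose eigenvalue has non-zero real part would be isotropic and orthogonal to $e$ for the Hermitian extension of the Lorentz form. This is impossible, since there is no plane on which that form is non-negative.
\end{proof}

\begin{prop}\label{geo}
Let $p_\Gamma$ be effectively hyperbolic at $\rho$.

{\rm(a)} If $p$ is effectively hyperbolic at $\rho$, there is a linear combination $\phi$ of $\phi_0,\dots,\phi_k$ such that
\begin{equation}\label{tl}
\{\phi_0,\phi\}>\Bigl(\{\xi,\phi\}^2+\sum_{j=1}^k\{\phi_j,\phi\}^2\Bigr)^{1/2}.
\end{equation}

{\rm(b)} If $p$ is not effectively hyperbolic at $\rho$, there is $Z\in\ker p_\rho$ with $x(Z)>0$.
\end{prop}

\begin{proof}
(a) Suppose that there is no such $\phi$. Then the vectors $(\{\phi_0,\phi\},\dots,\{\phi_k,\phi\},\{\xi,\phi\})$ form a subspace which does not meet the open forward cone in $\R^{k+2}$. By separation, there is a causal combination $\Phi=\sum e_j\phi_j+e_*\xi$ of $\phi_0,\dots,\phi_k,\xi$ with $\{\Phi,\phi_j\}=0$ for all $j$. If $e_*=0$, Lemma \ref{lor} shows that $p_\Gamma$ is not effectively hyperbolic. If $e_*\ne0$, then $0=\{\Phi,\Phi\}=e_*\{\Phi,\xi\}$, and the same lemma shows that $p$ is not effectively hyperbolic.

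(b) Lemma \ref{lor} gives a causal combination $\Phi$ which commutes with $\xi$ and all $\phi_j$. As above $e_*\ne0$, and we take $Z=\pm H_\Phi$.
\end{proof}

\begin{prop}\label{lyap}
Suppose that $p_\Gamma$ is not effectively hyperbolic at $\rho$. There is a sign $\varsigma$ with the following property. For some arbitrarily small $\ep>0$ there are a linear form $\phi(y,\eta)$ and $c_\ep>0$ such that
\begin{equation}\label{slow}
\phi\ge c_\ep|\phi_0|,\quad \tfrac12|\{r_\rho,\phi\}|\le\ep\phi\quad\text{on }\{x\ge0,\ r_\rho\ge0,\ \varsigma\phi_0\ge0\}.
\end{equation}
At an interior point where $p$ is not effectively hyperbolic this holds with both signs.
\end{prop}

\begin{proof}
Use vector notation, $\vec\phi=\vec\phi^{\,0}+x\vec c$. Then $-\frac12\{r_\rho,\vec\phi^{\,0}\}=\cL\vec\phi$. By Lemma \ref{lor}, $e^{s\cL}$ grows at most polynomially, so we can define
$$L_\ep(e)=\int_\R e^{-\ep|s|}(e^{s\cL}e)_0\,ds .$$
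For $e\in\mathcal C$ we have $L_\ep(e)\ge c_\ep e_0$, and an integration by parts gives $|L_\ep(\cL e)|\le\ep L_\ep(e)$. Choose $\varsigma$ so that $\varsigma L_\ep(\vec c)\le0$ along a sequence $\ep\to0$, and put $\phi=\varsigma L_\ep(\vec\phi^{\,0})$. On the set in \eqref{slow} we have $\varsigma\vec\phi\in\mathcal C$ and
$$\phi=L_\ep(\varsigma\vec\phi)-x\varsigma L_\ep(\vec c)\ge L_\ep(\varsigma\vec\phi).$$
Both inequalities follow. At an interior point the term $x\vec c$ is absent.
\end{proof}

\section{The time function}

In Sections 3--6 we assume that $p$ and $p_\Gamma$ are effectively hyperbolic. We include $Q$ in $P$ and use the normal form \eqref{nf}. Multiplying $a$, the $l_j$ and the lower order coefficients by a cut-off function, we may assume that they are defined on $\R^{n+1}$ and have compact support in $z$. We still have $a\ge0$, and hence Glaeser's inequality
\begin{equation}\label{gl}
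|\pa_za|\le C|\eta|\sqrt a,\qquad|\pa_\eta a|\le C\sqrt a .
\end{equation}

Let $\gamma\ge1$ be a parameter and put
$$\Lambda=(\gamma^2+|\eta|^2)^{1/2},\qquad q=\omega^2+a+\gamma^2 .$$
We denote by $S^m$ the class of symbols $b(z,\eta,\gamma)$ with $|\pa_z^\beta\pa_\eta^\alpha b|\le C_{\alpha\beta}\Lambda^{m-|\alpha|}$.

\begin{prop}\label{time}
There are $\ep_0,\ep_1,c_0>0$, $0<\kappa<1$ and $\chi_1\in C^\infty(\R^{n+1})$, equal to $0$ near $0$ and to $1$ outside a ball, with the following property. Replace $a$ by
\begin{equation}\label{reg}
a+(\ep_0\chi_1(z)^2+\ep)|\eta'|^2,\qquad0\le\ep\le\ep_1 .
\end{equation}
Then there are real symbols $\psi,a_0,a_2\in S^0$, $a_1\in S^1$, $\omega_1\in S^{1/2}$, bounded uniformly in $\ep$, such that, with $\vartheta=\Lambda^{1/2}\psi$,
\begin{gather}
\Lambda|\psi|\le C\sqrt q,\qquad\omega_1\ge c_0\Lambda^{1/2},\label{t1}\\
\{\omega,\vartheta\}=\omega_1,\quad\pa_x\vartheta=a_0\omega_1,\quad\{a,\vartheta\}=2a_1\omega_1\quad\text{where }|\psi|\le c_0,\label{t2}\\
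\{\{a,\vartheta\},\vartheta\}=2a_2\omega_1^2\quad\text{where }q\le c_0\Lambda^2,\label{t3}\\
a_0^2\le\kappa^2,\qquad a_1^2\le(\kappa^2-a_0^2)a,\qquad a_2\le\kappa^2-a_0^2 .\label{t4}
\end{gather}
\end{prop}

\begin{proof}
All symbols will be homogeneous in $(\eta,\gamma)$, so we work on $\Lambda=1$ and allow $\gamma\in\R$. At a given point, and for a linear form $\phi$ in $(x,y,\eta)$, put
$$|\phi|_a=\frac{|\{a,\phi\}|}{2\sqrt a}\ \text{ if }a>0,\qquad|\phi|_a=\bigl(\tfrac12\{\{a,\phi\},\phi\}\bigr)^{1/2}\ \text{ if }a=0 .$$
This is a seminorm in $\phi$, bounded by $C|\phi|$. It is upper semicontinuous in the point and in $\phi$. Indeed, let $A$ be larger than the value of $|\phi|_a^2$ at a zero of $a$. At nearby points and for small $s$, Taylor's formula gives $0\le a+sH_\phi a+As^2$. Since $H_\phi a$ is small there, we may minimize in $s$ and obtain $(H_\phi a)^2\le4Aa$. Consequently
$$\Delta(\phi)=\{\omega,\phi\}-\bigl(|\phi|_a^2+(\pa_x\phi)^2\bigr)^{1/2}$$
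is lower semicontinuous, and it is concave and uniformly Lipschitz in $\phi$. We have $\Delta(dy_0)=1$. At a critical point, \eqref{tl} says that $\Delta(\phi)>0$.

Let $\Sigma_0=\{z=0,\ q=0,\ \Lambda=1\}$. It is the unit sphere of a linear subspace, and it consists of critical points. For $\rho\in\Sigma_0$ take $\phi$ from Proposition \ref{geo}(a). The quadratic part of $\omega^2+a$ at $\rho$ is $\sum_0^k\phi_j^2$. Hence there is a constant vector $(Z',Z'')$ such that
$$\psi_\rho=\Lambda^{-2}(Z'\cdot\pa_z+\Lambda Z''\cdot\pa_\eta)(\omega^2+a)$$
has differential $\phi$ at $\rho$. By \eqref{gl}, $|\psi_\rho|\le C\sqrt q$. In particular $\psi_\rho=0$ on $\Sigma_0$. Patching finitely many $\psi_\rho$ by a partition of unity, and using concavity, we obtain $\psi_1$ such that $|\psi_1|\le C\sqrt q$ and $\Delta(d\psi_1)\ge2\delta$ near $\Sigma_0$, for some $0<\delta<1/2$.

Let $\psi_0(y_0)$ be a smooth non-decreasing function, equal to $y_0$ for $|y_0|\le1$ and constant for large positive and for large negative $y_0$. Let $d_0$ be the distance to $\Sigma_0$. Taking a slowly varying function of $\log d_0$, we find a cut-off $\chi$, equal to $1$ near $\Sigma_0$, such that $d_0|\nabla\chi|$ and the distance from $\Sigma_0$ to the points of $\supp\chi$ are as small as we wish. Put
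$$\psi=\psi_0+\chi(\psi_1-\psi_0),$$
with $\chi=0$ if $\Sigma_0$ is empty. We have $|\psi_1-\psi_0|\le Cd_0$ and
$$d\psi=\chi\,d\psi_1+(1-\chi)d\psi_0+(\psi_1-\psi_0)d\chi .$$
So we can arrange that $\Delta(d\psi)\ge\delta$ for $|y_0|\le1$. Since $d\vartheta=d\psi+O(|\psi|)$, there is $c>0$ such that $\Delta(d\vartheta)\ge\delta/2$ where $|\psi|\le2c$.

Let $\mathcal U$ be an open neighbourhood of $\Sigma_0$ in which $\chi=1$. For some $r_0>0$, $q$ is bounded away from zero on $\{|z|\le r_0\}\setminus\mathcal U$. Choose $\chi_1=1$ for $|z|\ge r_0$. After the replacement \eqref{reg}, $q$ is bounded away from zero outside $\mathcal U$. This gives the first inequality in \eqref{t1}. By the Cauchy--Schwarz inequality, the replacement increases $|\phi|_a^2$ by at most $C(\ep_0+\ep)|\phi|^2$. So for small $\ep_0,\ep_1$ there is $\kappa<1$ such that
$$\bigl(|d\vartheta|_a^2+(\pa_x\vartheta)^2\bigr)^{1/2}\le\kappa\{\omega,\vartheta\},\quad\{\omega,\vartheta\}\ge\delta/2\quad\text{where }|\psi|\le2c .$$

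Let $0\le\chi_2\le1$ be a smooth function of $\psi$, equal to $1$ for $|\psi|\le c$ and to $0$ for $|\psi|\ge2c$. Define
$$\omega_1=\chi_2\{\omega,\vartheta\}+(1-\chi_2)\Lambda^{1/2},\qquad a_0=\frac{\chi_2\pa_x\vartheta}{\omega_1},\qquad a_1=\frac{\chi_2\{a,\vartheta\}}{2\omega_1}.$$
Then \eqref{t1}, \eqref{t2} and the first two inequalities in \eqref{t4} hold.

For $\ep=0$ the set $q=0$ is compact, and on it $\psi=0$ and $\{\{a,\vartheta\},\vartheta\}=2|d\vartheta|_a^2$. After increasing $\kappa$ slightly and decreasing $\ep_1$, we therefore have $\{\{a,\vartheta\},\vartheta\}/2\omega_1^2\le\kappa^2-a_0^2$ in a fixed neighbourhood of this set. Let $a_2$ be this quotient multiplied by a cut-off function, and take $c_0$ small.
\end{proof}

From now on $a$ denotes the symbol \eqref{reg}, and $P^\ep$ is obtained by adding $(\ep_0\chi_1^2+\ep)|D_{y'}|^2$ to $P$. All estimates are uniform in $\ep$.

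\section{Some classes of operators}

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $L^2(\{x\ge0\})$. Let $\Psi^m$ be the class of Weyl quantizations in $y$ of symbols in $S^m$, with $x$ as a parameter. A symbol and its operator are denoted by the same letter. An operator $A$ has \emph{order} $m$ if $\Lambda^sA\Lambda^{-s-m}$ is bounded for every $s$, uniformly for large $\gamma$. We use the standard calculus and the sharp G\aa rding inequality (Chapter 18 in \cite{H3}): if $0\le b\in S^m$, then $(bw,w)\ge-C\|\Lambda^{(m-1)/2}w\|^2$.

Let $T\in\Psi^{1/2}$ be the operator with symbol $\vartheta$. The equation $\pa_\lambda w=iTw$ is well posed in every Sobolev space, so $T$ is essentially self-adjoint. Since $[\Lambda^s,T]\in\Psi^{s-1/2}$, we have
$$\Bigl|\frac d{d\lambda}\|\Lambda^se^{i\lambda T}w\|\Bigr|\le C\|\Lambda^{s-1/2}e^{i\lambda T}w\|.$$
By induction and duality, the norm of $\Lambda^se^{i\lambda T}\Lambda^{-s}$ grows at most polynomially in $\lambda$.

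Write $g\in S^k(\R)$ if $|g^{(j)}(\lambda)|\le C_j\la\lambda\ra^{k-j}$ for all $j$. The expansion below is of a type familiar in scattering theory (cf. Appendix C in \cite{DG}).

\begin{lem}\label{exp}
Let $g\in S^k(\R)$ and $A\in\Psi^m$. For every positive integer $J>k+1$,
\begin{equation}\label{taylor}
g(T)A=\sum_{j<J}\frac1{j!}(\ad_T^jA)\,g^{(j)}(T)+R_J,
\end{equation}
where $R_J$ has order $m-J/2$. The same holds for $A=D_x$, with $m=1$. If $k\ge0$ is an integer, $g(T)$ has order $k/2$.
\end{lem}

\begin{proof}
For $j\ge1$ we have $\ad_T^jA\in\Psi^{m-j/2}$. This is also true for $A=D_x$, because $[T,D_x]=i\pa_xT$. First let $g\in C_0^\infty$. Insert the Taylor expansion of $e^{i\lambda T}Ae^{-i\lambda T}$ in $g(T)=(2\pi)^{-1}\int\hat g(\lambda)e^{i\lambda T}d\lambda$. We obtain \eqref{taylor} with
$$R_J=\frac1{2\pi}\iint_{\R\times[0,1]}\widehat{g^{(J)}}(\lambda)\frac{(1-s)^{J-1}}{(J-1)!}\,e^{is\lambda T}(\ad_T^JA)\,e^{i(1-s)\lambda T}\,d\lambda\,ds .$$
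For $g\in S^k(\R)$, the function $g^{(J)}$ is integrable with all its derivatives. So its Fourier transform decreases rapidly, and we may pass to the limit from truncations of $g$. This also gives the order of $R_J$.

If $k=0$, the adjoint of \eqref{taylor} with $A=\Lambda^s$, $s\ge0$, and duality show that $g(T)$ has order $0$. For an integer $k>0$, write $g=(\lambda+i)^kg_0$ with $g_0\in S^0(\R)$.
\end{proof}

We think of $\Lambda^{1/2}\la T\ra^{-1}$ as a second scale $G$, with $1\lesssim G\lesssim\Lambda^{1/2}$.

\begin{defn}
The class $\cO(\Lambda^mG^k)$ consists of the operators which, for every $J$, are the sum of an operator of order $-J$ and of finitely many terms $Ag(T)$ with $A\in\Psi^{m+k/2}$, $g\in S^{-k}(\R)$.
\end{defn}

Operators in $\cO(1)$ are bounded on $L^2$. Writing $g=(\lambda+i)g_1$, we see that $\cO(\Lambda^mG^k)\subset\cO(\Lambda^mG^{k+1})$. Clearly $\cO(\Lambda^mG^{k+2})\subset\cO(\Lambda^{m+1}G^k)$. By Lemma \ref{exp}, the classes are stable under adjoints, the exponents add under composition, and
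\begin{equation}\label{comm}
[\cO(\Lambda^mG^k),\cO(\Lambda^{m'}G^{k'})]\subset\cO(\Lambda^{m+m'-1}G^{k+k'+1}).
\end{equation}

We now fix the operators
$$K=\la T\ra^{-1/4}\sqrt{\omega_1}\,\la T\ra^{-1/4},\qquad G=K^2,$$
where $\sqrt{\omega_1}$ is the operator with that symbol. For large $\gamma$, $K\in\cO(G^{1/2})$ is symmetric and has an inverse in $\cO(G^{-1/2})$. Thus $\|Aw\|\le C\|\Lambda^mK^{2k}w\|$ for $A\in\cO(\Lambda^mG^k)$, $2k\in\mathbb Z$. Moreover,
\begin{equation}\label{G}
G-\omega_1\la T\ra^{-1}\in\cO(\Lambda^{-1}G^2),\qquad[D_x,G]\in\cO(G^2).
\end{equation}

Let $N$ be a large integer and let $s\in\R$. Our weight is
$$E=e_N(T)\Lambda^s,\qquad e_N(\lambda)=(\lambda+\la\lambda\ra)^{-N}.$$
We have $e_N^{\pm1}\in S^N(\R)$, $e_N^{(j)}/e_N\in S^{-j}(\R)$, and
$$e_N'/e_N=-N\la\lambda\ra^{-1},\qquad e_N''/e_N=N^2\la\lambda\ra^{-2}+N\lambda\la\lambda\ra^{-3}.$$

The constants $C$ and the bounds in $\cO(\cdot)$ will be independent of $N$ and $s$. We write $C_*$ and $\cO_*(\cdot)$ when they may depend on $N$ and $s$. We denote by $\cR$ any finite sum of operators of the four types
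\begin{equation}\label{R}
\cO(\Lambda),\qquad N\cO(G^2),\qquad\cO_*(G),\qquad\cO_*(1)\,b\quad(b\in S^1,\ |b|\le C_*\sqrt q).
\end{equation}

\begin{lem}\label{conj}
We have
\begin{align}
E\omega E^{-1}&=\omega-iNG+\cO_*(1),\label{c1}\\
[D_x,E]E^{-1}&=iNa_0G+\cO_*(1),\label{c2}\\
EaE^{-1}&=a-2iNa_1G-N^2a_2G^2+\cR .\label{c3}
\end{align}
Moreover, $EAE^{-1}=A+\cO_*(G)$ for $A\in\Psi^1$, and $EAE^{-1}\in\cO_*(1)$ for $A\in\Psi^0$.
\end{lem}

\begin{proof}
Take $g=e_N$ in \eqref{taylor} and multiply on the right by $e_N(T)^{-1}$. The last assertion follows at once. Conjugation by $\Lambda^s$ changes $\omega$ by an operator of order $0$ and does not change $D_x$. By \eqref{gl}, it changes $a$ by an operator in $\Psi^1$ whose principal symbol is $O(\sqrt a)$. These changes contribute only to the remainders.

Modulo $\cO_*(1)$, the left sides of \eqref{c1} and \eqref{c2} are therefore $\omega-iN\{\omega,\vartheta\}\la T\ra^{-1}$ and $iN(\pa_x\vartheta)\la T\ra^{-1}$. By \eqref{t2}, the symbols $\{\omega,\vartheta\}-\omega_1$ and $\pa_x\vartheta-a_0\omega_1$ have the form $b\vartheta$ with $b\in S^0$. They contribute $\cO_*(1)$, because $T\la T\ra^{-1}\in\cO(1)$. Now \eqref{G} gives \eqref{c1} and \eqref{c2}.

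In the same way,
$$EaE^{-1}=a-iN\{a,\vartheta\}\la T\ra^{-1}-\tfrac12N^2\{\{a,\vartheta\},\vartheta\}\la T\ra^{-2}+\cR .$$
Here $N\lambda\la\lambda\ra^{-3}$ gives $N\cO(G^2)$, and the terms with $j\ge3$ give $\cO_*(G)$. The symbols $(\{a,\vartheta\}-2a_1\omega_1)/\vartheta$ and $\{\{a,\vartheta\},\vartheta\}-2a_2\omega_1^2$ belong to $S^1$. By \eqref{t1}--\eqref{t3} they are supported where $q\ge c\Lambda^2$, so they are $O(\sqrt q)$. After commutation they give terms of the last two types in \eqref{R}. Finally, \eqref{G} allows us to replace $N\omega_1\la T\ra^{-1}$ by $NG$ and $N^2\omega_1^2\la T\ra^{-2}$ by $N^2G^2$. The errors are $N\cO(G^2)$ and $\cO_*(G)$.
\end{proof}

\section{Multiplier and energies}

The operator $P_\gamma=e^{-\gamma y_0}P^\ep e^{\gamma y_0}$ has the form
$$P_\gamma=D_x^2-(\omega-i\gamma)^2+a+Q_1+q_0(z)D_x,\qquad Q_1\in\Psi^1 .$$

\begin{thm}\label{apriori}
There is an integer $N$ with the following property. For every $s$ there are $\gamma_s$ and $C_s$ such that
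$$\|\Lambda^su\|+\|\Lambda^sD_xu\|\le C_s\|\Lambda^{s+N}P_\gamma u\|$$
for $\gamma\ge\gamma_s$, $0\le\ep\le\ep_1$ and all $u\in H^\infty(\{x\ge0\})$ with $u|_{x=0}=0$ or $D_xu|_{x=0}=0$.
\end{thm}

We use the multiplier
$$M=\omega-i\theta,\qquad\theta=\gamma+NG .$$
Throughout this section $\delta_*$ denotes a quantity of the form $CN^{-1}+C_*\gamma^{-1}$.

\subsection{The energy}

Fix $C_0$ so that $a+C_0\Lambda\ge\Lambda$ as operators, and put
$$\cH(w)=\|\omega w\|^2+\gamma^2\|w\|^2+((a+C_0\Lambda)w,w)+N^2\|Gw\|^2 .$$
Then $\|Mw\|^2\le C\cH(w)$. The sharp G\aa rding inequality gives
\begin{equation}\label{h1}
\|bw\|^2\le C_b\cH(w)\qquad\text{if }b\in S^1,\ |b|\le C\sqrt q .
\end{equation}
By \eqref{t1} this applies to $b=\Lambda\psi$, which is the principal symbol of $\Lambda^{1/2}T$. Hence
\begin{equation}\label{h2}
\|\Lambda G^{-1}w\|^2\le C\|\Lambda^{1/2}(T+i)w\|^2\le C\cH(w).
\end{equation}
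It follows that
\begin{equation}\label{h3}
\|\Lambda^{1/2}w\|^2\le C\|\Lambda G^{-1}w\|\,\|Gw\|\le CN^{-1}\cH(w).
\end{equation}
This inequality will absorb both the lower order terms of $P$ and the errors in the sharp G\aa rding inequality.

\begin{lem}\label{pos}
Let
\begin{multline*}
\mathcal J(w,\tilde w)=\|\tilde w\|^2-2\re(\tilde w,a_0Mw)+\|Mw\|^2+(aw,w)\\
-2\re(a_1w,Mw)-N\im(a_2Gw,Mw).
\end{multline*}
Then $\mathcal J(w,\tilde w)\ge(1-\kappa-\delta_*)\bigl(\|\tilde w\|^2+\cH(w)\bigr)$. The same holds for the form $\mathcal J_0$ obtained by putting $a_0=a_1=a_2=0$.
\end{lem}

\begin{proof}
We calculate modulo terms bounded by $\delta_*\cH(w)$. These include $\gamma\|w\|^2$, $N\|Gw\|^2$ and $\|\Lambda^{1/2}w\|^2$. Introduce the symbol
$$b=1-a_0^2/\kappa=1-\kappa+(\kappa^2-a_0^2)/\kappa .$$
By the Cauchy--Schwarz inequality, the first three terms of $\mathcal J$ are bounded below by $(1-\kappa)\|\tilde w\|^2+(bMw,Mw)$. By \eqref{comm}, the operators $\theta b\omega-\omega b\theta$, $[a_1,\theta]$ and $N(\omega a_2G-Ga_2\omega)$ belong to $\gamma\cO(1)+N\cO(G^2)$. So, on inserting $M=\omega-i\theta$, we get
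$$\mathcal J\ge(1-\kappa)\|\tilde w\|^2+J_1+J_2-\delta_*\cH(w),$$
where
\begin{align*}
J_1&=(b\omega w,\omega w)-2\re(a_1w,\omega w)+(aw,w),\\
J_2&=(b\theta w,\theta w)-N\re(a_2Gw,\theta w)\\
&=\gamma^2(bw,w)+\gamma N\re((2b-a_2)Gw,w)+N^2((b-a_2)Gw,Gw).
\end{align*}
From \eqref{t4} we have the inequalities between symbols
$$b\omega^2-2a_1\omega+a\ge(1-\kappa)(\omega^2+a),\qquad b\ge1-\kappa,\qquad b-a_2\ge1-\kappa .$$
The sharp G\aa rding inequality and \eqref{h3} give
$$J_1\ge(1-\kappa)\bigl(\|\omega w\|^2+(aw,w)\bigr)-\delta_*\cH(w).$$
The middle term of $J_2$ equals $\gamma N((2b-a_2)Kw,Kw)+O(\gamma N\|w\|^2)$. Applying the sharp G\aa rding inequality to $w$, $Kw$ and $Gw$, we obtain
$$J_2\ge(1-\kappa)\bigl(\gamma^2\|w\|^2+N^2\|Gw\|^2\bigr)-\delta_*\cH(w).$$
This proves the first assertion. The second follows because zero symbols also satisfy \eqref{t4}.
\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

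Put $v=Eu$, $\Phi=Mv$, $\Xi=ED_xu$, and
$$\cE=\gamma\bigl(\cH(v)+\|\Xi\|^2\bigr)+N\bigl(\cH(Kv)+\|K\Xi\|^2\bigr).$$
We write $\equiv$ for equality modulo terms bounded by $\delta_*\cE$. Since $[K,M]=[K,\omega]\in\cO(G^{3/2})$, we have
\begin{equation}\label{KM}
\|K\Phi-MKv\|\le CN^{-1}\cH(Kv)^{1/2}.
\end{equation}
Thus $\gamma\|w\|^2+N\|Kw\|^2\le C\cE$ for $w=\Phi$ and for $w=\Xi$.

For these $w$ we claim that
\begin{equation}\label{negl}
(\cR v,w)\equiv0,\qquad(\cO_*(1)\Phi,w)\equiv0,\qquad(\cO_*(1)\Xi,w)\equiv0 .
\end{equation}
The last two relations are clear. By \eqref{h2}, the first two types in \eqref{R} contribute at most
$$C\bigl(\|\Lambda G^{-1}Kv\|+N\|GKv\|\bigr)\|Kw\|\le C\cH(Kv)^{1/2}\|Kw\|\le CN^{-1}\cE .$$
By \eqref{h1}, the other two types contribute at most $C_*\cH(v)^{1/2}\|w\|\le C_*\gamma^{-1}\cE$. This proves \eqref{negl}.

We now compute $\im(EP_\gamma u,\Phi)$. By Lemma \ref{conj} and \eqref{negl}, the terms with $Q_1$ and $q_0$ are negligible.

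\medskip
\emph{The term $(\omega-i\gamma)^2$.} By \eqref{c1} and \eqref{comm},
$$E(\omega-i\gamma)^2E^{-1}=M^2+\cO_*(1)M+\cO_*(G).$$
Therefore
\begin{equation}\label{e1}
-\im(E(\omega-i\gamma)^2u,\Phi)\equiv(\theta\Phi,\Phi)=\gamma\|\Phi\|^2+N\|K\Phi\|^2 .
\end{equation}

\emph{The term $D_x^2$.} The operator $E^*ME$ is tangential. So under either boundary condition there is no boundary term in
$$(ED_x^2u,\Phi)=(D_xu,D_xE^*MEu).$$
Let $A$ be the operator \eqref{c2}. Then $[D_x,E^*]=-E^*A^*$, and
$$D_xE^*MEu=E^*\bigl(M\Xi+(A-A^*)\Phi+[M,A]v+[D_x,M]v\bigr).$$
Here $A-A^*=2iNa_0G+\cO_*(1)$. Both commutators are of type $\cR$, by \eqref{comm} and \eqref{G}. Hence
\begin{equation}\label{e2}
\im(ED_x^2u,\Phi)\equiv\gamma\|\Xi\|^2+N\|K\Xi\|^2-2N\re(K\Xi,a_0K\Phi).
\end{equation}

\emph{The term $a$.} The operators $N[a_1,K]K$ and $N^2[a_2,K]K^3$ are of type $\cR$. So \eqref{c3} gives
\begin{equation}\label{e3}
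\im(Eau,\Phi)\equiv\im(av,Mv)-2N\re(a_1Kv,K\Phi)-N^2\im(a_2GKv,K\Phi).
\end{equation}
Moreover $\im(av,Mv)=\im(av,\omega v)+\re(av,\theta v)$. We have
$$\im(av,\omega v)=-\tfrac12(\{\omega,a\}v,v)+O(\|v\|^2).$$
By \eqref{gl}, $\{\omega,a\}=\Lambda b$ with $b\in S^1$ and $|b|\le C\sqrt a$. Commuting $b$ with $K$ and using \eqref{h1} and \eqref{h2}, we get
$$|(\{\omega,a\}v,v)|\le C\|bKv\|\,\|\Lambda G^{-1}Kv\|+C\|\Lambda^{1/2}Kv\|^2\le C\cH(Kv)\le CN^{-1}\cE .$$
Next, $\frac12(Ga+aG)=KaK+\frac12[K,[K,a]]$, and the double commutator is in $\cO(G^3)$. Since $N\|GKv\|^2\le N^{-2}\cE$, we conclude that
\begin{equation}\label{e4}
\im(av,Mv)\equiv\gamma(av,v)+N(aKv,Kv).
\end{equation}

\medskip
Add \eqref{e1}--\eqref{e3}, insert \eqref{e4}, and use \eqref{KM} to replace $K\Phi$ by $MKv$. The result is
$$\im(EP_\gamma u,\Phi)\equiv\gamma\mathcal J_0(v,\Xi)+N\mathcal J(Kv,K\Xi).$$
By Lemma \ref{pos}, it follows that $\im(EP_\gamma u,\Phi)\ge(1-\kappa-\delta_*)\cE$. First fix $N$, independently of $s$, and then take $\gamma$ large, so that $\delta_*\le(1-\kappa)/2$. Since $\|\Phi\|^2\le C\cE$, we obtain
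$$\|Eu\|^2+\|ED_xu\|^2\le\cE\le C\|EP_\gamma u\|^2 .$$
The operators $e_N(T)^{\pm1}$ have order $N/2$. The theorem follows on replacing $s$ by $s+N/2$.\qed

\section{Existence and uniqueness}

\begin{prop}\label{local}
Every point of $X$ has a coordinate neighbourhood $V$ in $X$ with the following property. There are $C$ and $N$ such that for every $f\in C_0^\infty(V)$ there is $u\in C^\infty(V)$ with $Pu=f$, $Bu=0$ and $\|u\|_{H^k(V)}\le C_k\|f\|_{H^{k+N}}$ for all $k$. Moreover, for each $z\in\supp u$ there is $z'\in\supp f$ such that
\begin{equation}\label{speed}
|z-z'|\le C(t(z)-t(z')).
\end{equation}
\end{prop}

\begin{proof}
For $\ep>0$, $P^\ep$ is a strictly hyperbolic operator with time-like boundary. By the classical theory (\cite{Ik}, \cite{Mi}, Section 24.1 in \cite{H3}), the Dirichlet or Neumann problem $P^\ep u_\ep=f$ has a smooth solution which vanishes for large negative $y_0$. Its support is contained in the causal future of $\supp f$. For large $y_0$ the equation is a homogeneous wave equation with constant coefficients, so the Sobolev norms of $u_\ep$ grow at most polynomially in $y_0$. Thus Theorem \ref{apriori} applies to $e^{-\gamma y_0}u_\ep$.

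It bounds the tangential derivatives of $u_\ep$ and $D_xu_\ep$ uniformly in $\ep$. The equation then bounds the remaining derivatives. A subsequence converges in $C^\infty$ as $\ep\to0$. The limit $u$ satisfies the stated estimates and solves the problem near $0$, where $P^0=P$.

Along causal curves of $P^\ep$ we have $|dz|\le C\,dy_0$ everywhere. By \eqref{dt}, for small $\ep$ we also have $|dz|\le C\,dt$ in a fixed ball about $0$. The first inequality shows that a causal curve joining two points of a sufficiently small $V$ stays in this ball. The second then gives \eqref{speed}.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Let $J\subset I$ be a compact interval. Cover $J\times\Omega$ by finitely many open sets which are relatively compact in neighbourhoods $V$ as above, and use a partition of unity. By \eqref{speed} there is $\delta>0$ with the following property. If $f$ is supported in $t\ge s$ and $[s,s+\delta]\subset J$, then in $t<s+\delta$ the local solutions stay away from the boundaries of the sets $V$ in $X$. Extended by zero and added, they give a solution $u$ in $t<s+\delta$ which is supported in $t\ge s$.

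Choose $\chi\in C^\infty(X)$ equal to $1$ for $t\le s+\delta/3$ and to $0$ for $t\ge s+2\delta/3$, with $\pa_\nu\chi=0$ on $\Gamma$. Such a function is obtained by correcting a function of $t$ in a collar of $\Gamma$. Then $B(\chi u)=0$, and $f-P(\chi u)$ is supported in $t\ge s+\delta/3$. Repeating this step, we obtain a solution on $X$ as a locally finite sum. It vanishes for $t<s$. On a compact time interval only finitely many steps are needed, which gives the estimate in Theorem \ref{main}.

For uniqueness, consider the transposed problem with respect to a smooth density. It has the same principal symbol and a boundary condition of the same type. Our hypotheses are invariant under time reversal. Hence for $g\in C_0^\infty(X\cap\{t<s\})$ there is a solution $w$ of ${}^tPw=g$, with the transposed boundary condition, which vanishes for $t\ge s$. If $u$ is as in part (ii) of the definition of well posedness, Green's formula gives $\int ug=\int(Pu)w=0$. So $u=0$ for $t<s$.
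\end{proof}

\section{Scaling and necessary conditions}

We prove Theorem \ref{levi}, beginning with (a). Use the normal form \eqref{nf} and \eqref{hess} at $\rho=(0,0;0,\eta^0)$. Let $\varsigma$ be given by Proposition \ref{lyap}, and put $\beta=\im P_{\rm sub}(\rho)$. We assume that the problem is well posed and that $\varsigma\beta<0$, and derive a contradiction.

By the closed graph theorem, there is $m_0$ such that
\begin{equation}\label{cg}
\|u\|_{C^2}\le C\|f\|_{C^{m_0}}
\end{equation}
in a fixed neighbourhood of $0$, for all $f$ supported in that neighbourhood.

\subsection{Scaling}

Let $h\to0$ and put $U(z)=e^{-iy\cdot\eta^0/\sqrt h}u(\sqrt h\,z)$. With $Y=(x,y,\eta)$, the operator $hP$ becomes
\begin{equation}\label{Ph}
P_h=D_x^2-r_\rho^w+P_{\rm sub}(\rho)+\sqrt h\,(A_h+b_hD_x).
\end{equation}
Here $r_\rho^w$ is the Weyl quantization of $r_\rho$, and $b_h$ is a function which is bounded with all its derivatives. The operator $A_h$ is a tangential differential operator whose symbol satisfies $|\pa^\alpha A_h|\le C_\alpha\la Y\ra^{3-|\alpha|}$ for $|Y|\le ch^{-1/2}$. The scaled time is
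$$t_h(z)=h^{-1/2}t(\sqrt h\,z)=t_0(z)+O(\sqrt h\,|z|^2),\qquad t_0=y_0+\kappa_0x .$$
Put $R_0=h^{-1/20}$ and $\delta=R_0^{-1/2}$.

\subsection{Choice of the solution}

Let $g\ne0$ be a real function in $C_0^\infty(\{x>0\})$ which does not vanish identically on $t_0=0$, and let $\lambda\in\R$. The surface $t_h=0$ is non-characteristic. By Borel's lemma there is a bounded family $U_0\in C_0^\infty(\{x>0\})$ such that $U_0=g$ and $\pa_{y_0}U_0=i\lambda g$ on $t_h=0$, and $P_hU_0$ is flat on this surface. Let $\chi$ be a smooth function of $t_h/\delta$, equal to $0$ for $t_h\le0$ and to $1$ for $t_h\ge\delta$. Put
$$F=[P_h,\chi]U_0 .$$
Then $F$ is supported in a fixed compact set and in $0\le t_h\le\delta$. Also $\|F\|\le C\delta^{-3/2}$ and $\pa^\alpha F=O(\delta^{-2-|\alpha|})$.

Up to a constant and a first order operator with coefficients $O(\sqrt h)$, $P_h$ is symmetric. Therefore
$$2i\im(F,\chi U_0)=([P_h,\chi^2]U_0,U_0)+o(1).$$
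As $\delta\to0$, the right side differs by $o(1)$ from an integral over $t_h=0$. This integral is affine in $\lambda$, and its slope is bounded away from zero and has a fixed sign, because $p(dt)\ne0$. So we can fix $\lambda$ such that $\beta\im(F,\chi U_0)\le-2$ for small $h$.

Let $U$ be the scaled solution of the mixed problem with right side $F$. It vanishes for $t_h<0$. We have $P_h(U-\chi U_0)=-\chi P_hU_0$. After being cut off to $t_h\le2\delta$, this right side is $O(h^\infty)$ in every $C^k$ norm. By uniqueness and \eqref{cg}, $U-\chi U_0=O(h^\infty)$ on $\supp F$. Thus
\begin{equation}\label{charge}
\beta\im(F,U)\le-1 .
\end{equation}

Multiply $u$ by a fixed cut-off function which is supported in the coordinate patch, equals $1$ near $0$, and has zero normal derivative on $x=0$. The boundary condition is preserved, and the equation $P_hU=F$ still holds for $|z|\le ch^{-1/2}$. By \eqref{cg}, $\|U\|_{H^2}\le h^{-m_1}$ for some $m_1$.

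\subsection{A semiclassical measure}

For $m\in C_0^\infty(\{x\ge0\}\times\R^{2n})$ and $R_0\le R\le R_0^2$, let $m_R$ be the Weyl quantization in $y$ of $m(Y/R)$. This is a semiclassical operator with Planck constant $R^{-2}$. Remainders $O(R^{-\infty})$ are $O(h^\infty)$, so they remain negligible when applied to $U$. Since $\delta^{-1}\le R^{1/2}$, we have
\begin{equation}\label{src}
(F,m_RU)=m(0)(F,U)+O(h^\infty)\qquad\text{if $m$ is constant near }0 .
\end{equation}

Fix a real $m^0\in C_0^\infty$ equal to $1$ near the unit ball, and put
$$W(R)^2=\|m^0_RU\|^2+R^{-2}\|m^0_RD_xU\|^2 .$$
By \eqref{charge} and \eqref{src}, $cR_0^{-3/4}\le W(R)\le Ch^{-m_1}$. Choose $R=R(h)\in[R_0,R_0^2]$ maximizing $R^{-k_0}W(R)$. Then $(R/R_0)^{k_0}\le W(R)/W(R_0)\le h^{-m_1-1}$. So if $k_0$ is fixed large enough, $R\le R_0^{3/2}$. Consequently, for each $s\ge1$ and small $h$,
\begin{equation}\label{doub}
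W(sR)\le s^{k_0}W(R).
\end{equation}

Put $W=W(R)$ and $(U^0,U^1)=W^{-1}(U,R^{-1}D_xU)$. By \eqref{doub}, $m_RU^j$ is bounded in $L^2$ for every $m$. The standard construction of semiclassical measures (\cite{Ge}, Chapter 5 in \cite{Z}) applies, with $x$ as a parameter. Along a subsequence it gives a non-negative Hermitian matrix of Radon measures such that
$$(m_RU^i,U^j)\to\int m\,d\mu_{ij}.$$
The trace is not zero, since $\int(m^0)^2d(\mu_{00}+\mu_{11})=1$. By \eqref{doub}, its mass in $|Y|\le s$ is at most $s^{2k_0+2}$ for $s\ge1$. Its support lies in $t_0\ge0$.

Let $m$ be real, and take the scalar product of the equation with $m_RU$. Under either boundary condition we can integrate by parts. Since $\sqrt hR^3\to0$, \eqref{Ph} gives
\begin{equation}\label{weak}
(F,m_RU)=(D_xU,D_xm_RU)-(r_\rho^wU,m_RU)+P_{\rm sub}(\rho)(U,m_RU)+o(W^2).
\end{equation}

Divide first by $R^2W^2$. The left side is then $O(\|F\|R^{-2}W^{-1})=O(R_0^{-1/2})$, and we obtain $\mu_{11}=r_\rho\mu_{00}$. Hence $\mu=\mu_{00}$ is not zero and is supported in $r_\rho\ge0$. By positivity of the matrix, $\re\mu_{10}=\tilde\xi\mu$ for a measurable function $\tilde\xi$ with $|\tilde\xi|\le\sqrt{r_\rho}$.

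Next take the imaginary part of \eqref{weak} and divide by $W^2$. We have
\begin{align*}
\im(D_xU,D_xm_RU)&=\re(R^{-1}D_xU,(\pa_xm)_RU),\\
\im(r_\rho^wU,m_RU)&=\tfrac12(\{r_\rho,m\}_RU,U).
\end{align*}
With the notation
$$\cD m=\tilde\xi\,\pa_xm-\tfrac12\{r_\rho,m\},$$
we deduce from \eqref{charge} and \eqref{src} that
\begin{equation}\label{tr}
\int(m+\beta^{-1}\cD m)\,d\mu\ \begin{cases}=0&\text{if $m=0$ near $0$},\\ \le0&\text{if $m=1$ near $0$}.\end{cases}
\end{equation}

\subsection{The measure vanishes}

On $\supp\mu$ we have $|\phi_j|\le|\phi_0|$ and $|\tilde\xi|\le|\phi_0|$. Therefore
\begin{equation}\label{vel}
|\cD m|\le C|\phi_0|\,|\nabla m|,\qquad\cD t_0=-\phi_0+\kappa_0\tilde\xi .
\end{equation}

Let $\mu_\pm$ be the restriction of $\mu$ to $\pm\phi_0>0$. Apply \eqref{tr} to $m\chi_0(\pm\phi_0/\ep)$, where $\chi_0=0$ on $(-\infty,1/2]$ and $\chi_0=1$ on $[1,\infty)$. By \eqref{vel}, $\cD\chi_0(\pm\phi_0/\ep)$ is bounded and vanishes outside $0<|\phi_0|\le\ep$. Letting $\ep\to0$, we get
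\begin{equation}\label{trpm}
\int(m+\beta^{-1}\cD m)\,d\mu_\pm=0
\end{equation}
for all $m\in C_0^\infty$.

Let $\varrho$ be a smooth function with bounded gradient such that $\varrho\ge c\la Y\ra$ on $\supp\mu_\pm$, and let $k_1=2k_0+3$. By the polynomial growth of $\mu$ and dominated convergence, \eqref{trpm} extends to $m=\varrho^{-k_1}$. It gives
$$\int\varrho^{-k_1}\Bigl(1-k_1\frac{\cD\varrho}{\beta\varrho}\Bigr)d\mu_\pm=0 .$$
So $\mu_\pm=0$ if we can find such a $\varrho$ with $\beta^{-1}\cD\varrho\le\varrho/2k_1$ almost everywhere for $\mu_\pm$.

On the half $\beta\phi_0>0$, \eqref{vel} and $|\kappa_0|<1$ give $\beta^{-1}\cD t_0\le-c|\phi_0|$. Since $t_0\ge0$ on $\supp\mu$, the function $\varrho=\la Y\ra+Ct_0$ with $C$ large satisfies $\varrho\ge\la Y\ra$ and $\beta^{-1}\cD\varrho\le0$.

The other half is $\varsigma\phi_0>0$, because $\varsigma\beta<0$. Take $\phi$ from Proposition \ref{lyap} with $\ep\le|\beta|/4k_1$, and put $\varrho=\phi+\ep'\la Y\ra$. By \eqref{slow} and \eqref{vel}, for small $\ep'>0$,
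$$|\cD\varrho|\le\ep\phi+C\ep'|\phi_0|\le2\ep\varrho .$$

Thus $\mu_+=\mu_-=0$, and $\mu$ is carried by $\phi_0=0$, where $\cD m=0$. Now \eqref{tr} gives $\int m\,d\mu\le0$ for every $m\ge0$ equal to $1$ near $0$. Hence $\mu=0$. This contradiction proves Theorem \ref{levi}(a).

\subsection{Proof of Theorem \ref{levi}(b)}

At an interior point the same argument applies without the variable $x$. Proposition \ref{lyap} then holds with both signs, so $\beta=0$.

It remains to consider a point $\rho$ over $\Gamma$ at which $p_\Gamma$ is effectively hyperbolic and $p$ is not. The coefficients are defined near $X$, so we may use the interior normal form at $\rho$. Take $Z$ from Proposition \ref{geo}(b), and perform the scaling about the point
$$\rho_h=\rho+\sqrt h\,R_0^3Z$$
instead of $\rho$, measuring time from the base point of $\rho_h$.

Since $Z\in\ker p_\rho$, the quadratic part in \eqref{Ph} is unchanged. The symbol of the error term is $O(\sqrt hR_0^9)=O(h^{1/20})$ for $|Y|\le CR_0^3$. Since $x(Z)>0$, a scaled ball $|z|\le cR_0^3$ lies in the interior of $X$. We cut $U$ off inside this ball, in place of the fixed cut-off used before. As $R\le R_0^2$, this changes the quantities above only by $O(h^\infty)$. The interior argument therefore applies and gives $\beta=0$. This completes the proofs of Theorems \ref{levi} and \ref{main}.\qed

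\section{Appendix}

We discuss some examples with $n=2$, $x\ge0$ and $y$ on a circle. The variables dual to $(t,x,y)$ are $(\tau,\xi,\eta)$.

The two conditions in Theorem \ref{main} are independent. In \eqref{ex}, $p$ is effectively hyperbolic and $p_\Gamma$ is not. For $p=\xi^2-\tau^2+(t-2x)^2\eta^2$ the opposite happens, since $2\tau+\xi$ is a causal combination commuting with $\tau$, $\xi$ and $t-2x$.

Both conditions hold at $x=0$ for
$$p=\xi^2-(\tau+2x\eta)^2+(t-2x)^2\eta^2 .$$
At $\eta=1$ we have $\phi_0=\tau+2x$ and $\phi_1=t-2x$. The form $\phi_1-\frac45\phi_0$ satisfies \eqref{tl}, but no multiple of $\phi_1$ does. So the dependence of the time function on $\tau$ cannot be avoided in general.

Finally we show that the sign in Theorem \ref{levi}(a) matters. The proof of that theorem is local and does not use the compactness of $\Omega$, so it applies on the half-cylinder $x\ge0$.

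\begin{prop}
Let $L_\pm=\pa_t+x\pa_y\pm\pa_x$. The Dirichlet problem in $x\ge0$ is well posed for $L_-L_+$ and is not well posed for $L_+L_-$.
\end{prop}

\begin{proof}
The forward integral curves of $L_-$ leave the domain through $x=0$, and those of $L_+$ enter it there. So $L_-w=f$ is uniquely solvable forward in time with no boundary condition. Then $L_+u=w$ is uniquely solvable with $u|_{x=0}=0$. This proves the first assertion.

Both products have the principal symbol \eqref{ex}. Their subprincipal symbols are $-i\eta$ for $L_-L_+$ and $i\eta$ for $L_+L_-$. At the critical points with $x=0$, $\eta=1$ we have $\phi_0=\tau+x$ and $\cL=0$, so $\varsigma=-1$ in Proposition \ref{lyap}. Thus $L_+L_-$ violates the condition of Theorem \ref{levi}(a).
\end{proof}

\end{document}
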